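\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\content}{c}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\nn{\mathbb N_0}
\def\PP{\mathbb P}
\def\fc{\mathfrak c}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\cO{\mathcal O}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\cF{\mathcal F}

\begin{document}

\title[Annihilators of top graded local cohomology]
{Optimal annihilation of top graded local cohomology modules}
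\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D45, 13A02; Secondary 13B22, 13D40, 14J60}
\keywords{Graded local cohomology module, content ideal, Fitting ideal,
integral closure, syzygy sheaf, cohomological Hilbert function}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Let $R_0$ be a commutative Noetherian ring, let $S=R_0[U_1,\dots,U_s]$ be
graded by $\deg U_i=1$, and let $R=S/I$ for a graded ideal $I$. Write $R_+$
for the irrelevant ideal of $R$, and $\fc=\content(I)$ for the \emph{content}
of $I$, the ideal of $R_0$ generated by the coefficients of the members of
$I$. We study the non-trivial components
$$H_n:=H^s_{R_+}(R)_{-s-n}\qquad(n\in\nn)$$
of the top local cohomology module of $R$. We assume that $s\ge2$, since for
$s=1$ each $H_n$ is $R_0/\fc$, and we put $t(n):=\binom{n+s-1}{s-1}$.

Katzman and Sharp \cite[Theorem 1.5]{KS} proved, for a domain $R_0$, that
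every associated prime of $H_n$ contains $\fc$; equivalently, some power of
$\fc$ annihilates $H_n$. They deduced that $H^s_{R_+}(R)$ has finitely many
minimal primes. Katzman \cite{K} allowed the $U_i$ to have arbitrary positive
degrees, and Rotthaus and \c Sega \cite{RS} extended the finiteness to the
highest non-vanishing local cohomology of a finitely generated graded module.
(It fails for general local cohomology modules, by Bhatt and Ma \cite{BM}.)
These results describe the annihilator of $H_n$ up to radical. More precise
information is available in special cases. Rahimi \cite{R} and Herzog and
Rahimi \cite{HR} obtained linear bounds for the regularity of $H_n$ for
classes of bigraded hypersurface rings over a field. When $I$ is generated by
the generic linear form over a field, the graded pieces of $H_n$ are
cohomology groups of line bundles on the incidence correspondence, and Gao and
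Raicu \cite{GR} determined when they vanish.

Our aim is an optimal quantitative form of the theorem of Katzman and Sharp,
over any $R_0$. In \S\ref{s1} we prove that
$$\Fitt_0(H_n)=\fc^{\,t(n)}\qquad\text{and}\qquad \content(I^{n+1})H_n=0 .$$
In particular $\fc^{n+1}$ is integral over the annihilator of $H_n$. If $R_0$
is regular of dimension $\ell\ge1$, then $H_n$ is annihilated by the integral
closure of $\fc^{(\ell-1)(n+1)+1}$; for $n=0$ this is the Brian\c con--Skoda
theorem. The exponent $n+1$ is best possible for every $n$, and the exponent
$(\ell-1)(n+1)+1$ is best possible when $\ell\le s$ and $n+1$ is a prime
power.

In \S\S\ref{s2},\ref{s3} we ask which ordinary power of $\fc$ annihilates
$H_n$ when $\fc$ is locally generated by $r\ge2$ elements. The main theorem
(Theorem \ref{main}) shows that the exponent
\begin{equation}\label{nu}
\nu(r,n):=\max_q\left\{q\left\lfloor\frac{n+1}{q}\right\rfloor+(r-2)(q-1)\right\}
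\ \le\ (r-1)n+1
\end{equation}
always suffices, and that for $r\le s$ it is the least such exponent, for
\emph{every} $n$. Here $q$ runs over the prime powers $q\le n+1$, including
$q=1$. The expression in \eqref{nu} comes from the linear form studied by Gao
and Raicu; the point is that no other ring or ideal does worse. For arbitrary
$r$ and $s$ we prove that $\lfloor\sigma(s,r)n\rfloor+1$ suffices, where
\begin{equation}\label{sigma}
\sigma(s,r):=\max_{e\ge1}\frac{\min\{r,t(e)\}-1}{e}.
\end{equation}
This bound is attained for infinitely many $n$, and is asymptotically sharp
as $n\to\infty$. For $r\ge t(n)$ the least exponent is $t(n)$. We do not
determine its exact value for every $n$ in the range $s<r<t(n)$.

The cohomological Hilbert functions in \cite[\S\S2,3]{KS} show that the
lengths of the $H_n$ need not be eventually polynomial in $n$. In \S\ref{s4}
we use the linear bounds to find their exact order of growth: at a minimal
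prime $\fp$ of $\fc$ it is $n^{s-1+h}$, where $h=\dim R_{\fp S}$. It follows
that, whenever $h>0$, the annihilating exponent of the given ring $R$ does
grow linearly.

\section{\bf The Fitting ideals and annihilators of the components}\label{s1}

We keep the notation of the Introduction. As in \cite[Lemma 1.1]{KS}, whose
proof is valid over any $R_0$, we have
$H^s_{R_+}(R)\cong H^s_{S_+}(S)/IH^s_{S_+}(S)$. The module $H^s_{S_+}(S)$ is
free over $R_0$ on the inverse monomials $u_\mu:=U^{-\mu-(1,\dots,1)}$
$(\mu\in\nn^s)$, and $U^\lambda u_\rho=u_{\rho-\lambda}$, where the right-hand
side is $0$ if $\rho-\lambda$ has a negative entry. Thus $H_n$ is generated by
the $t(n)$ elements $u_\mu$ with $|\mu|=n$, its formation commutes with change
of the base ring, and $U_1$ maps $H_{n+1}$ onto $H_n$.

\begin{lem}\label{dual}
For each $R_0$-module $E$ there is an isomorphism
$$\Hom_{R_0}(H_n,E)\cong\{\xi\in E[U_1,\dots,U_s]_n: I\xi=0\}.$$
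An ideal of $R_0$ annihilates $H_n$ if and only if it annihilates all such
$\xi$, for all $E$.
\end{lem}

\begin{proof}
Attach to a linear map $\phi:H^s_{S_+}(S)_{-s-n}\to E$ the form
$\xi=\sum_{|\mu|=n}\phi(u_\mu)U^\mu$. If $f$ is homogeneous and
$|\rho|=n+\deg f$, then $\phi(fu_\rho)$ is the coefficient of $U^\rho$ in
$f\xi$. This gives the isomorphism. For the last claim, apply it to the
identity map of $H_n$.
\end{proof}

\begin{lem}\label{single}
There is a homogeneous $f\in I$ whose content $\content(f)$ equals $\fc$.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_v$ be homogeneous generators of $I$, let $L$ exceed all their
degrees, and put $f=\sum_jU_1^{jL}U_2^{(v-j+1)L-\deg f_j}f_j$. No monomial
occurs in two of the summands.
\end{proof}

Since $H_n$ is a quotient of the corresponding module for $S/fS$, this lemma
often allows us to assume that $I$ is principal.

For $s=2$ and principal $I$, the next theorem is the classical computation of
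the maximal minors of a band matrix. In view of Lemma \ref{dual}, its
consequence $\fc^{t(n)}H_n=0$ is a form of the Dedekind--Mertens lemma (see
\cite{HH}).

\begin{thm}\label{fitting}
For all $n\in\nn$ we have $\Fitt_0(H_n)=\fc^{t(n)}$. In particular,
$\fc^{t(n)}H_n=0$ and $\sqrt{\Ann H_n}=\sqrt{\fc}$.
\end{thm}

\begin{proof}
Put $t=t(n)$. The module $H_n$ is presented by a matrix with $t$ rows and
entries in $\fc$, so $\Fitt_0(H_n)\subseteq\fc^t$. For the reverse inclusion
we may assume, by Lemma \ref{single}, that $I$ is generated by
$f=\sum_{|\lambda|=\delta}a_\lambda U^\lambda$. The presentation matrix is
then $(a_{\rho-\mu})$, with $|\mu|=n$ and $|\rho|=n+\delta$.

Fix an injective additive map $w:\Z^s\to\mathbb R$, and number the rows so
that $w(\mu_1)<\dots<w(\mu_t)$. Define the weight of a formal product
$a_{\lambda_1}\cdots a_{\lambda_t}$ to be $\sum_iw(\lambda_i)^2$. Given such a
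product, arrange that $w(\lambda_1)\le\dots\le w(\lambda_t)$, and set
$\rho_i=\mu_i+\lambda_i$. Then $w(\rho_1)<\dots<w(\rho_t)$, and the columns
$\rho_1,\dots,\rho_t$ have determinant
$\sum_\pi\pm\prod_ia_{\rho_{\pi(i)}-\mu_i}$. The identity permutation
contributes the given product. For every other $\pi$, the rearrangement
inequality gives
$$\sum_i\bigl(w(\rho_{\pi(i)})-w(\mu_i)\bigr)^2>\sum_i\bigl(w(\rho_i)-w(\mu_i)\bigr)^2,$$
so that its term is zero or a product of larger weight. By descending
induction on the weight, all the products lie in $\Fitt_0(H_n)$.
\end{proof}

The annihilator is usually much larger than the Fitting ideal. To see this, we
apply McCoy's leading coefficient argument along a generic line.

\begin{thm}\label{power}
For all $n\in\nn$ we have $\content(I^{n+1})H_n=0$.
\end{thm}

\begin{proof}
Let $\xi\in E[U]_n$ satisfy $I\xi=0$. Introduce indeterminates
$V=(V_1,\dots,V_s)$ and $Z$. If $f\in I$ is homogeneous of degree $\delta$,
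then $f(U+ZV)$ has degree at most $\delta$ in $Z$, and the coefficient of
$Z^\delta$ is $f(V)$. Hence, if $\eta\in E[U,V][Z]$ has degree at most $j$ in
$Z$ and is annihilated by all the $f(U+ZV)$, then $f(V)\eta$ has degree at
most $j-1$ and is again annihilated by all of them.

Start from $\eta=\xi(U+ZV)$ and repeat this step $n+1$ times. On setting
$Z=0$, we obtain
$$f_0(V)f_1(V)\cdots f_n(V)\,\xi(U)=0$$
for all homogeneous $f_0,\dots,f_n\in I$. As $U$ and $V$ are independent,
every coefficient of $f_0\cdots f_n$ annihilates $\xi$. Now use Lemma
\ref{dual}.
\end{proof}

\begin{cor}\label{integral}
The ideal $\fc^{n+1}$ lies in the integral closure of $\Ann H_n$.
\end{cor}

\begin{proof}
By Gauss's lemma, $\content(I^{n+1})$ and $\fc^{n+1}$ have the same extension
under every homomorphism from $R_0$ to a valuation ring. They therefore have
the same integral closure.
\end{proof}

We recall the Brian\c con--Skoda theorem of Lipman and Sathaye \cite{LS}: if
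an ideal $J$ of a regular ring is generated by $\ell$ elements, then
$\overline{J^{N+\ell-1}}\subseteq J^N$ for all $N\ge1$. The bar denotes
integral closure.

\begin{thm}\label{skoda}
Suppose that $(R_0,\fm)$ is local, that $\fc\subseteq\fm$, and that the
analytic spread of $\fc$ is at most $\ell$, where $\ell\ge1$. (This holds if
$\dim R_0\le\ell$.)
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $\fc^{(\ell-1)n+C}H_n=0$ for all
$n\in\nn$.
\item[(ii)] If $R_0$ is regular, then
$\overline{\fc^{(\ell-1)(n+1)+1}}\,H_n=0$ for all $n\in\nn$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $f$ as in Lemma \ref{single}. Let $U^{(1)}=U,U^{(2)},\dots,U^{(\ell)}$
be independent sets of $s$ indeterminates, and let $A$ be the localization of
$R_0[U^{(1)},\dots,U^{(\ell)}]$ at the prime generated by $\fm$. Put
$y_i=f(U^{(i)})$ and $J=(y_1,\dots,y_\ell)A$.

We claim that $J$ is a reduction of $\fc A$. Let $\kappa=R_0/\fm$, and let
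$F=\bigoplus_j\fc^j/\fm\fc^j$, so that $\dim F\le\ell$. Set
$$F_i=\bigl(F\otimes_\kappa\kappa(U^{(1)},\dots,U^{(i)})\bigr)/(y_1,\dots,y_i),$$
where the $y$'s are regarded as elements of degree one. After adjunction of
$U^{(i+1)}$ to the ground field, the minimal primes of $F_i$ extend to the
minimal primes of the new ring. The extension of such a prime contains
$y_{i+1}$ only if the prime contains all the coefficients of $f$, that is,
only if it is the irrelevant ideal. Thus $\dim F_{i+1}<\dim F_i$ unless
$\dim F_i=0$. Hence $\dim F_\ell=0$, which proves the claim.

Now let $\xi\in E[U]_n$ satisfy $I\xi=0$. A polynomial with unit content is a
non-zerodivisor on polynomials with coefficients in $E$ (homogenize, and apply
\ref{dual} and \ref{power}). So $E[U]$ embeds in $E\otimes_{R_0}A$. There
$\xi$ is annihilated by $y_1$, and also by
$y_i^{n+1}\in\content(f^{n+1})A$ for each $i$, by Theorem \ref{power}.
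Therefore $J^N\xi=0$ for $N=(\ell-1)n+1$.

If $\rho$ is the reduction number of $\fc A$ with respect to $J$, then
$\fc^{N+\rho}A\subseteq J^N$; this gives (i). If $R_0$ is regular, then so is
$A$, and
$\overline{\fc^{N+\ell-1}}A\subseteq\overline{J^{N+\ell-1}}\subseteq J^N$;
this gives (ii).
\end{proof}

\begin{rmk}\label{modules}
Let $M$ be a finitely generated graded $S$-module, generated in degrees at
most $b$, and take $I=\Ann M$. By right exactness, $H^s_{S_+}(M)_{-d}$ is a
quotient of a direct sum of modules $H_n$ with $n\le d+b-s$, and each of these
is a quotient of $H_{d+b-s}$. So every annihilation result in this paper
applies to $H^s_{S_+}(M)_{-d}$, with $n=d+b-s$.
\end{rmk}

\section{\bf Upper bounds for the annihilating exponent}\label{s2}

In this section and the next, $r$ denotes an integer with $r\ge2$. (If $\fc$
is locally principal, then locally the form $f$ of Lemma \ref{single} is a
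generator of $\fc$ times a form with unit content, and $\fc H_n=0$.)

\begin{defi}
Let $N(s,r,n)$ be the least integer $N$ such that $\fc^NH_n=0$ for every
Noetherian ring $R_0$ and every graded ideal $I\subseteq R_0[U_1,\dots,U_s]$
whose content is locally generated by $r$ elements.
\end{defi}

We first express this number in terms of linear algebra over fields. Let
$\kappa$ be a field, and let $W$ be a space of forms of one degree $\delta$ in
$\kappa[U]$, with basis $g_1,\dots,g_m$. Let $\Gamma=\bigoplus_k\Gamma_k$ be
the graded dual of $\kappa[X_1,\dots,X_m]$, and let $(Y^{(\alpha)})$ be the
basis dual to the monomials. Thus $X^\beta Y^{(\alpha)}=Y^{(\alpha-\beta)}$,
which is $0$ if $\alpha-\beta$ has a negative entry. A \emph{solution of type
$(k,n)$ for $W$} is a non-zero $\xi\in\Gamma_k\otimes\kappa[U]_n$ such that
$$f\xi=0,\qquad\text{where } f=X_1g_1+\dots+X_mg_m .$$
If we regard the $X_i$ as the dual basis of $W^*$, then $\Gamma_k$ is the
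space of symmetric tensors in $W^{\otimes k}$, and $X_i$ acts by contraction.
So the notion does not depend on the choice of basis.

\begin{lem}\label{fields}
We have $N(s,r,n)>k$ if and only if there is a solution of type $(k,n)$ for
some $\kappa$ and some $W$ with $\dim W\le r$.
\end{lem}

\begin{proof}
Given a solution $\xi$, take $R_0=\kappa[X]$, $I=(f)$ and $E=\Gamma$. Then
$\fc=(X_1,\dots,X_m)$ and $\fc^k\xi\ne0$, so that $\fc^kH_n\neq0$ by Lemma
\ref{dual}.

Conversely, suppose that $\fc^kH_n\ne0$. The case $k=0$ is trivial. So we may
assume that $\fc\neq0$, that $R_0$ is local with residue field $\kappa$, and
that $I$ is generated by one form $f$. Choose minimal generators
$x_1,\dots,x_m$ of $\fc$ from among the coefficients of $f$; here $m\le r$.
We can write $f=\sum_ix_ig_i$, where the monomial belonging to $x_j$ has
coefficient $\delta_{ij}$ in $g_i$. The images of the $g_i$ in $\kappa[U]$ are
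then linearly independent.

Let $H'$ be the analogue of $H_n$ for the base ring $R_0[X]$ and the form
$\sum_iX_ig_i$. It is a graded $R_0[X]$-module generated in degree $0$, and it
specializes to $H_n$ under $X_i\mapsto x_i$. Hence $H'_k\ne0$, and
$H'_k\otimes\kappa\ne0$ by Nakayama's lemma. A non-zero functional on this
space defines a non-zero $\kappa[X]$-linear map $H'\otimes\kappa\to\Gamma$
which sends the generators into $\Gamma_k$. Lemma \ref{dual} turns it into a
solution.
\end{proof}

For the rest of the section we fix $W$, with $m=\dim W\ge2$; when $m=1$, all
solutions have $k=0$. We may assume that $\kappa$ is algebraically closed.

The next lemma also follows from the work of Gao and Raicu \cite{GR}. We give
a direct proof from Theorem \ref{power}. The count at the end is familiar from
the theory of $p$-Borel ideals \cite{HP}.

\begin{lem}\label{linear}
If $W$ consists of linear forms and has a solution $\xi$ of type $(k,n)$, then
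$k<\nu(m,n)$.
\end{lem}

\begin{proof}
We may assume that $f=X_1U_1+\dots+X_mU_m$. Over $\kappa(U)$, the equation
$f\xi=0$ expresses $X_1\xi$ in terms of $X_2\xi,\dots,X_m\xi$. Hence
$X^\alpha\xi\ne0$ for some monomial $X^\alpha$ of degree $k$ in
$X_2,\dots,X_m$. By Theorem \ref{power}, $X^\alpha\notin\content(f^{n+1})$.
In characteristic zero $\content(f^{n+1})=(X)^{n+1}$, so $k\le n<\nu(m,n)$.

In characteristic $p$, write $n+1=\sum_in_ip^i$ with $0\le n_i<p$. By Lucas's
theorem on multinomial coefficients, $\content(f^{n+1})$ contains every
monomial $\prod_iX^{p^i\beta_i}$ with $|\beta_i|=n_i$. Suppose that
$$\sum_l\lfloor\alpha_l/q\rfloor\ge\lfloor(n+1)/q\rfloor
\quad\text{for all } q=p^i\ (i\ge0).$$
We can then choose the $\beta_i$, in decreasing order of $i$, so that this
monomial divides $X^\alpha$. Indeed, removal of the factors already chosen
lowers the left-hand side for $q=p^i$ by exactly
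$\lfloor(n+1)/p^i\rfloor-n_i$. This is a contradiction, so the inequality
fails for some $q$, necessarily with $q\le n+1$. As $X^\alpha$ involves only
$m-1$ variables,
$$k\le q\bigl(\lfloor(n+1)/q\rfloor-1\bigr)+(m-1)(q-1)\le\nu(m,n)-1.\qedhere$$
\end{proof}

To treat a general $W$, we use its syzygy sheaf on $\PP=\PP^{s-1}_\kappa$,
$$\cK:=\ker\bigl(W\otimes\cO_\PP\longrightarrow\cO_\PP(\delta)\bigr),$$
which has rank $m-1$. Call an open subset of $\PP$ \emph{big} if its
complement has codimension at least two. A solution of type $(k,n)$ is a
section of $W^{\otimes k}\otimes\cO_\PP(n)$ which is annihilated by the
evaluation map in each of the $k$ factors. It is therefore a section of
$\cK^{\otimes k}(n)$ over the big open set on which the image of the
evaluation map is locally free.

The slope of a torsion-free sheaf is its degree divided by its rank, and
$\mu_{\max}(\cF)$ is the largest slope of a non-zero subsheaf of $\cF$. We
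shall use the following known fact: \emph{on $\PP$, in any characteristic, the
tensor product modulo torsion of two slope-semistable sheaves is
slope-semistable.} For characteristic zero, see \cite[Theorem 3.1.4]{HL}. In
characteristic $p$, semistable sheaves on projective space are strongly
semistable \cite[Theorem 2.1]{MR}, and strong semistability is preserved by
tensor products (\cite{RR}; see also \cite[Theorem 6.1]{L}).

Let $\cF_1,\dots,\cF_k$ be torsion-free, and suppose that
$\cF_1\otimes\dots\otimes\cF_k(n)$ has a non-zero section over a big open set
on which they are locally free. After shrinking this set, we can filter the
tensor product by tensor products of Harder--Narasimhan factors. The section
induces a non-zero section of one of these semistable sheaves, and so
\begin{equation}\label{slope}
n+\sum_{i=1}^k\mu_{\max}(\cF_i)\ge0 .
\end{equation}

The following is a case of Green's vanishing theorem
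\cite[Theorem 3.a.1]{G}, which was applied to syzygy bundles by Coand\u a
\cite{C}. We include the short proof.

\begin{lem}\label{green}
If $\cN\subseteq\cK$ has rank $j\ge1$ and degree $-e$, then $e\ge1$ and
$j\le\min\{m,t(e)\}-1$.
\end{lem}

\begin{proof}
Clearly $j\le m-1$. The determinant of $\cN$ gives a non-zero element
$$\omega\in\textstyle\bigwedge^jW\otimes\kappa[U]_e\subseteq
W^{\otimes j}\otimes\kappa[U]_e .$$
View $\omega$ as a polynomial function $\omega(v_1,\dots,v_j;u)$ of $j+1$
points of $\kappa^s$. Since $\cN\subseteq\cK$, it vanishes whenever $u=v_i$
for some $i$. Thus, for general $v_1,\dots,v_j$, there is a non-zero form of
degree $e$ which vanishes at all of them. This forces $j<t(e)$, and hence
$e\ge1$.
\end{proof}

\begin{prop}\label{boundsigma}
A solution of type $(k,n)$ for $W$ has $k\le\sigma(s,m)\,n$.
\end{prop}

\begin{proof}
Lemma \ref{green} gives $\mu_{\max}(\cK)\le-1/\sigma(s,m)$. Now apply
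\eqref{slope}.
\end{proof}

\begin{prop}\label{boundnu}
A solution $\xi$ of type $(k,n)$ for $W$ has $k<\nu(m,n)$.
\end{prop}

\begin{proof}
Write $K_i=\nu(i,n)-1$ for $i\ge2$, and let $Q+1$ be the largest prime power
not exceeding $n+1$. Then
\begin{equation}\label{Q}
K_i\ge(i-1)Q\qquad\text{and}\qquad 2n/3\le Q\le n .
\end{equation}
The first inequality comes from taking $q=Q+1$ in \eqref{nu}. The bound
$Q\geq 2n/3$ is checked directly for $n+1<30$. For larger $n$ it follows from
Nagura's theorem \cite{N} that there is a prime between $x$ and $6x/5$
whenever $x\ge25$.

If $\mu_{\max}(\cK)\le-2/(m-1)$, then \eqref{slope} and \eqref{Q} give
$k\le(m-1)n/2\le K_m$. So assume that $\mu_{\max}(\cK)>-2/(m-1)$, and let
$\cN$ be the maximal destabilizing subsheaf of $\cK$, of rank $j$. By Lemma
\ref{green}, $\cN$ has degree $-1$ and $2j>m-1$.

We first identify $\cN$. The element $\omega$ in the proof of Lemma
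\ref{green} is now a linear map $\kappa^s\to\bigwedge^jW$. Its value at a
general point $u$ represents the fibre $\cN(u)\subseteq W$, so all its values
are decomposable. By the classical description of the linear subspaces of a
Grassmannian, either the general fibres all lie in one subspace $W'$ of
dimension $j+1$, or they all contain one subspace of dimension $j-1$. The
second case is impossible for $j\ge2$, because the forms in $\cN(u)$ vanish at
$u$. If $j=1$, then $m=2$ and we can take $W'=W$. So $W'$ exists in all cases.

The sheaf $\cN$ is saturated in $\cK$, and is contained in the syzygy sheaf of
$W'$, which also has rank $j$. Hence the two sheaves coincide. The syzygy
sheaf of $W'$ has degree $\deg g-\delta$, where $g$ is the greatest common
divisor of $W'$. It follows that $W'=gL$ for a space $L$ of linear forms.
Division by $g$ identifies the solutions for $W'$ with those for $L$. If
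$W'=W$, then Lemma \ref{linear} completes the proof.

Suppose then that $j':=m-1-j\ge1$, so that $j>j'$ and $j\ge2$. The sheaf
$\cQ=\cK/\cN$ has rank $j'$, and it embeds in $(W/W')\otimes\cO_\PP$. Since
$\mu_{\max}(\cQ)<-1/j<0$ and degrees are integers, we have
$\mu_{\max}(\cQ)\le-1/j'$.

Let $b$ be the largest integer for which the image $\xi'$ of $\xi$ in
$$W^{\otimes(k-b)}\otimes(W/W')^{\otimes b}\otimes\kappa[U]_n$$
is non-zero, and put $a=k-b$. By the symmetry of $\xi$ and the maximality of
$b$, the first $a$ factors of $\xi'$ lie in $W'$. This has two consequences.
First, contraction of $\xi'$ with a suitable functional on
$(W/W')^{\otimes b}$ gives a solution of type $(a,n)$ for $W'$, so that
$a\le K_{j+1}$ by Lemma \ref{linear}. Secondly, $\xi$ induces a non-zero
section of $\cN^{\otimes a}\otimes\cQ^{\otimes b}(n)$ over a big open set, so
that $a/j+b/j'\le n$ by \eqref{slope}. As $j'<j$, these inequalities and
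\eqref{Q} give
$$k\le a+j'\Bigl(n-\frac aj\Bigr)\le K_{j+1}+j'\Bigl(n-\frac{K_{j+1}}j\Bigr)
\le K_{j+1}+j'(n-Q).$$

Finally, let $q$ attain the maximum which defines $\nu(j+1,n)$. Then
$$jQ\le K_{j+1}\le n+(j-1)(q-1),$$
and so $(j-1)(q-1-Q)\ge Q-n$. Since $j\ge2$ and $Q\le n$, we obtain
$q-1\ge2Q-n$, which is at least $n-Q$ by \eqref{Q}. Using the same $q$ in the
definition of $\nu(m,n)$, we conclude that
$$K_m\ge K_{j+1}+j'(q-1)\ge K_{j+1}+j'(n-Q)\ge k.\qedhere$$
\end{proof}

\section{\bf Examples which attain the bounds}\label{s3}

We retain the notation of \S\ref{s2}, and construct solutions by means of the
Frobenius map. Put $\mathbf 1=(1,\dots,1)\in\Z^m$, and let
$\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\Z^m$.

\begin{lem}\label{examples}
Let $q$ be a power of the characteristic of $\kappa$, or let $q=1$ and
$\kappa$ be arbitrary.
\begin{enumerate}
\item[(i)] If $W$ is spanned by $m$ distinct monomials of degree $e$, then it
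has a solution of type $\bigl((m-1)(q-1),\,e(q-1)\bigr)$.
\item[(ii)] If $W$ is spanned by $U_1,\dots,U_m$, where $2\le m\le s$, then
for each $a\ge1$ it has a solution of type
$\bigl(aq-1+(m-2)(q-1),\,aq-1\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $f^q=\sum_iX_i^qg_i^q$. In each case we find an element $\eta$ with
$f^q\eta=0$, and take $\xi=f^{q-1}\eta$.

(i) Let $\eta=Y^{((q-1)\mathbf 1)}$, which is annihilated by every $X_i^q$.
The coefficient of $Y^{((q-1)(\mathbf 1-\epsilon_1))}$ in $\xi$ is
$g_1^{q-1}$, so $\xi\ne0$.

(ii) Let
$$\eta=\sum_{i=0}^{a-1}(-1)^iU_1^{qi}U_2^{q(a-1-i)}\,
Y^{((q-1)\mathbf 1+q(a-1-i)\epsilon_1+qi\epsilon_2)} .$$
Then $X_l^q\eta=0$ for $l\ge3$, and the terms of
$(X_1^qU_1^q+X_2^qU_2^q)\eta$ cancel in pairs. The coefficient of $U_1^{aq-1}$
in $\xi$ is $\pm Y^{((q-1)(\mathbf 1-\epsilon_1)+q(a-1)\epsilon_2)}$, so
$\xi\ne0$.

In both cases the type can be read off from the displayed coefficient.
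\end{proof}

\begin{thm}\label{main}
Let $s,r\ge2$ and $n\in\nn$, and let $\nu$ and $\sigma$ be as in \eqref{nu}
and \eqref{sigma}. If $\fc$ is locally generated by $r$ elements, then
$$\fc^NH^s_{R_+}(R)_{-s-n}=0\quad\text{for}\quad
N=\min\bigl\{\nu(r,n),\ \lfloor\sigma(s,r)n\rfloor+1,\ t(n)\bigr\}.$$
Each of the three bounds is optimal, in the following sense.
\begin{enumerate}
\item[(i)] If $r\le s$, then $N(s,r,n)=\nu(r,n)$.
\item[(ii)] If $r\ge t(n)$, then $N(s,r,n)=t(n)$.
\item[(iii)] If $e$ attains the maximum in \eqref{sigma} and $n=e(q-1)$ for a
prime power $q$, then $N(s,r,n)=\sigma(s,r)n+1$. Moreover,
$$\lim_{n\to\infty}\frac{N(s,r,n)}n=\sigma(s,r).$$
\end{enumerate}
\end{thm}

\begin{proof}
Both $\nu(m,n)$ and $\sigma(s,m)$ are non-decreasing in $m$. So the upper
bounds follow from Theorem \ref{fitting}, Lemma \ref{fields} and Propositions
\ref{boundsigma} and \ref{boundnu}. Note also that $N(s,r,n)$ is
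non-decreasing in $n$, since $H_n$ is a quotient of $H_{n+1}$.

(i) Choose $q$ to attain the maximum in \eqref{nu}, and apply Lemma
\ref{examples}(ii) with $m=r$ and $a=\lfloor(n+1)/q\rfloor$. Here
$aq-1\le n$.

(ii) The case $n=0$ is clear. For $n\ge1$, apply Lemma \ref{examples}(i) with
$q=2$, $e=n$ and $m=t(n)$.

(iii) For the first claim, apply Lemma \ref{examples}(i) with
$m=\min\{r,t(e)\}$. For large $n$, let $p$ be the largest prime with
$e(p-1)\le n$. Then $N(s,r,n)\ge\sigma(s,r)e(p-1)+1$, and $e(p-1)/n\to1$ by
the prime number theorem.
\end{proof}

All these lower bounds are attained over polynomial rings over fields, and so
within the setting of \cite{KS}. The same examples show that the results of
\S\ref{s1} on integral closures cannot be improved.

\begin{cor}
The exponent $n+1$ in Corollary \ref{integral} cannot be lowered for any $n$,
in any characteristic. The exponent in Theorem \ref{skoda}(ii) cannot be
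lowered if $2\le\ell\le s$ and $n+1$ is a prime power.
\end{cor}

\begin{proof}
Take $q=1$, $m=2$ and $a=n+1$ in Lemma \ref{examples}(ii). The coefficients of
$\xi$ span $\Gamma_n$. So, for $R_0=\kappa[X_1,X_2]$ and $f=X_1U_1+X_2U_2$,
the annihilator of $H_n$ lies in the integrally closed ideal $\fc^{n+1}$,
which does not contain $\fc^n$.

For the second claim, take $q=n+1$, $m=\ell$ and $a=1$ in the same lemma. Over
$\kappa[X]$, some monomial $X^\alpha$ of degree $(\ell-1)n$ fails to
annihilate $H_n$. Now change the base ring to $\kappa[Z_1,\dots,Z_\ell]$ by
$X_i\mapsto Z_i^\ell$. This is a free extension, and
$(Z_1\cdots Z_\ell)^{\ell-1}$ is a member of a basis. So the monomial
$X^\alpha(Z_1\cdots Z_\ell)^{\ell-1}$ does not annihilate the new $H_n$. It
has degree $\ell(\ell-1)(n+1)$ in the $Z_i$, and hence lies in
$\overline{\fc^{(\ell-1)(n+1)}}$. Since the module is graded, this persists
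after localization at $(Z_1,\dots,Z_\ell)$.
\end{proof}

\begin{rmk}
We do not determine the best exponent for $\Q$-algebras alone. However, for
fixed $s$, its slope has the same order of growth in $r$ as $\sigma(s,r)$,
namely $r^{(s-2)/(s-1)}$.

To see this, let $\kappa=\Q$ and $W=\Q[U]_{2e}$, so that $r=t(2e)$. Identify
$\Gamma$ with the polynomial ring $\Q[Y_\lambda:|\lambda|=2e]$, on which $f$
acts as the derivation $\theta=\sum U^\lambda\,\partial/\partial Y_\lambda$.
The catalecticant determinant
$\Delta=\det(Y_{\alpha+\beta})_{|\alpha|=|\beta|=e}$ is non-zero, so
$\theta\Delta\ne0$. Since the matrix $(U^{\alpha+\beta})$ has rank one, we
have $\theta^2\Delta=0$. Hence $(\theta\Delta)^a$ is a solution of type
$\bigl(a(t(e)-1),2ea\bigr)$ for every $a\ge1$, and the slope is at least
$(t(e)-1)/2e$.
\end{rmk}

\section{\bf The growth of cohomological Hilbert functions}\label{s4}

In this section $M$ is a finitely generated graded $S$-module, and
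$I=\Ann M$. For $d\ge1$ we write $T_d(M)=H^s_{S_+}(M)_{-d}$. The functor $T_d$
is right exact.

\begin{lem}\label{upper}
Suppose that $(R_0,\fm)$ is local. If $M_{\fm S}=0$, then $T_d(M)=0$ for all
$d$. If $\dim M_{\fm S}\le h$, where $h\ge0$, then there is a constant $C$
such that
$$\length\bigl(T_d(M)/\fm^jT_d(M)\bigr)\le Cj^hd^{s-1}\quad\text{for all }j,d\ge1 .$$
If $h=0$, then one power of $\fm$ annihilates all the $T_d(M)$.
\end{lem}

\begin{proof}
As in Remark \ref{modules}, we may assume that $M=R$. If $R_{\fm S}=0$, then
$\fc=R_0$ and Theorem \ref{fitting} applies.

Otherwise, use prime avoidance to choose $y_1,\dots,y_h\in\fm$ such that
$(R/(y)R)_{\fm S}$ has finite length. There are then an integer $e$ and a
homogeneous $u\notin\fm S$ with $u\fm^e\subseteq I+(y)S$. Put
$T=H^s_{S_+}(R)$. Since $u$ has unit content, Theorem \ref{fitting} gives
$T/uT=0$. Hence $\fm^eT=\fm^euT\subseteq(y)T$, which proves the last claim.
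It also shows that $T_d(R)/(y)T_d(R)$ has length at most
$\binom{d-1}{s-1}\length(R_0/\fm^e)$. The length of
$T_d(R)/(y_1^j,\dots,y_h^j)T_d(R)$ is at most $j^h$ times as large.
\end{proof}

\begin{lem}\label{lower}
Suppose that $(R_0,\fm)$ is complete and local, and that $I$ is a graded prime
ideal contained in $\fm S$. Put $h=\dim R_{\fm S}$. Then there is a constant
$C>0$ such that $\length T_d(R)\ge Cd^{s-1+h}$ for all large $d$.
\end{lem}

\begin{proof}
Let $\kappa=R_0/\fm$. If $h=0$, then $R=\kappa[U]$ and the claim is clear, so
assume that $h\ge1$. Let $x_1,\dots,x_v$ generate $\fm$, and order $\nn^v$
first by degree and then lexicographically. For each $\alpha\in\nn^v$ there is
a graded ideal $J_\alpha$ of $\kappa[U]$ such that
$$\sum_{\beta\ge\alpha}x^\beta R\Big/\sum_{\beta>\alpha}x^\beta R\cong\kappa[U]/J_\alpha .$$
The modules $\kappa[U]/J_\alpha$ with $|\alpha|<j$ are the factors of a
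filtration of $R/\fm^jR$. Since $J_\alpha\subseteq J_{\alpha+\gamma}$ for all
$\gamma$, the sum $\bigoplus_\alpha J_\alpha X^\alpha$ is an ideal of
$\kappa[U][X_1,\dots,X_v]$. As it is finitely generated, only finitely many
different ideals $J_\alpha$ occur.

Let $a(j)$ and $b(j)$ be the numbers of indices $\alpha$ with $|\alpha|<j$ for
which $\kappa[U]/J_\alpha$ has dimension $s$ and $s-1$ respectively. Then
$$a(j)=\length(R/\fm^jR)_{\fm S}\ge C_1j^h$$
for some $C_1>0$.

To bound $b(j)$, put $\mathfrak M=\fm S+S_+$. As $S$ is catenary,
$\dim R_{\mathfrak M}=h+s$. The quotient of $R/\fm^jR$ by its components of
degree at least $j$ is annihilated by $\mathfrak M^{2j}$, and so has length
$O(j^{h+s})$. Each factor of dimension $s-1$ contributes at least
$\binom{j+s-2}{s-1}$ to that length. Therefore $b(j)\le C_2j^{h+1}$ for some
$C_2$.

The module $H^{s-1}_{S_+}(\kappa[U]/J_\alpha)$ vanishes unless
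$\kappa[U]/J_\alpha$ has dimension $s-1$. In that case graded local duality
shows that its component of degree $-d$ has length at most $C_3d^{s-2}$, and
$C_3$ can be chosen independently of $\alpha$. Applying the long exact
sequence of local cohomology to each step of the filtration, we obtain
$$\length T_d(R)\ge\length T_d(R/\fm^jR)\ge
C_1j^h\binom{d-1}{s-1}-C_2C_3\,j^{h+1}d^{s-2}.$$
Now take $j=\lceil\varepsilon d\rceil$ for a sufficiently small fixed
$\varepsilon>0$.
\end{proof}

\begin{thm}\label{growth}
Let $\fp$ be a minimal prime of $\content(\Ann M)$, and let
$h=\dim M_{\fp S}$.
\begin{enumerate}
\item[(i)] There are positive constants $C$ and $C'$ such that
$$Cd^{s-1+h}\le\length\bigl(H^s_{S_+}(M)_{-d}\bigr)_\fp\le C'd^{s-1+h}
\quad\text{for all large }d .$$
\item[(ii)] The least $j$ for which $\fp^j$ annihilates
$\bigl(H^s_{S_+}(M)_{-d}\bigr)_\fp$ is bounded if $h=0$. If $h>0$, it lies
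between two positive constant multiples of $d$ for all large $d$.
\end{enumerate}
\end{thm}

\begin{proof}
By flat base change we may assume that $(R_0,\fm)$ is complete and local and
that $\fp=\fm$. Then $\fc$ contains a power of $\fm$. By Theorem \ref{main}
and Remark \ref{modules}, there is an integer $c$ such that
$\fm^{cd}T_d(M)=0$ for all $d\geq1$. Lemma \ref{upper}, with $j=cd$, now gives
the upper bound in (i).

For the lower bound, choose a minimal prime $P\subseteq\fm S$ of $M$ with
$\dim(S/P)_{\fm S}=h$. It is graded, and there is a non-zero homogeneous map
$M\to(S/P)(a)$ for some $a\in\Z$. Its cokernel $M'$ is annihilated by $I$, and
$M'_{\fm S}$ is zero or has dimension less than $h$. The argument just given
shows that $\length T_d(M')=O(d^{s-2+h})$. By right exactness,
$$\length T_d(M)\ge\length T_{d-a}(S/P)-\length T_d(M'),$$
and Lemma \ref{lower} completes the proof of (i).

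If $h=0$, then (ii) is part of Lemma \ref{upper}. If $h>0$ and
$\fm^jT_d(M)=0$, then that lemma and (i) give $d^{s-1+h}=O(j^hd^{s-1})$. So
$j$ is at least a positive constant multiple of $d$, while $j=cd$ suffices.
\end{proof}

\begin{cor}
Let $R_0$ be a domain, let $f\in S$ be a non-zero form, and let $R=S/fS$. If
$\fp$ is a minimal prime of $\content(f)$, then the length of
$\bigl(H^s_{R_+}(R)_{-d}\bigr)_\fp$ lies between two positive constant
multiples of $d^{\,s+\height\fp-2}$ for all large $d$.
\end{cor}

\begin{proof}
Here $\dim R_{\fp S}=\height\fp-1$.
\end{proof}

For the examples in \S2 and \S3 of \cite{KS}, the corollary gives the orders
$d^4$ and $d^2$ respectively, in agreement with the formulas obtained there in
characteristic zero.

\end{document}
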